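# Exact slope of the percolation threshold line of the Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sublattice-selective percolation on the Lieb lattice, with occupation probabilities $p_A$ and $p_B$ for the twofold and fourfold coordinated sites, is equivalent to mixed bond-site percolation on the square lattice. Apart from its end point $(p_A,p_B)=(1/2,1)$, the threshold line has so far been located only numerically. Here, we prove that it leaves this point with slope $-dp_{A,c}/dp_B=8/3-7\sqrt3/\pi+18/\pi^2=0.6311457\ldots$. Since this number is transcendental, the line obeys no polynomial equation with algebraic coefficients. The derivation combines functional equations for a loop transfer matrix, for which we obtain explicit error bounds, with a coupling argument. The result agrees with published Monte Carlo data.

## I. Introduction

Percolation thresholds are known exactly for only a few families of planar lattices. The basic example is the value $1/2$ for bond percolation on the square lattice [1]. The solved cases rest on duality and star-triangle transformations, and their threshold conditions are polynomial equations with integer coefficients [2,3]. For unsolved problems, critical polynomials give very accurate approximations [4], but leave open whether some polynomial is exact.

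Scholl and Binder [5] introduced site percolation with separate probabilities $p_A$ and $p_B$ on the two sublattices of a bipartite lattice. On the Lieb lattice, the $A$ and $B$ sites are the bonds and sites of a square lattice, so this model is mixed bond-site percolation. General inequalities and regularity properties are known for its threshold line $p_{A,c}(p_B)$ [6,7], and two approximate formulas have been proposed [8,9]. Wattendorff and Wessel [10] determined nine points of the line with errors of order $10^{-6}$. They ruled out both formulas numerically and asked for an analytical expression.

Here, we derive the leading behavior of this line exactly. We show that there is an $\eta>0$ such that

$$p_{A,c}(1-\epsilon)=\tfrac12+\kappa\epsilon+O(\epsilon^{1+\eta}),\tag{1}$$

$$\kappa=\frac83-\frac{7\sqrt3}{\pi}+\frac{18}{\pi^2}=0.6311457\ldots\tag{2}$$

It follows that no nonzero polynomial in $p_A,p_B$ with algebraic coefficients vanishes on the line. An expression of the kind found in the solved cases therefore does not exist. To our knowledge, both statements are new.

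The slope compares the effect of removing a site with that of closing a bond in critical bond percolation. Known results on local connectivities [11,12] do not provide this ratio, since both effects vanish for large systems. We extract it from the two transfer-matrix sectors that underlie Jacobsen's eigenvalue method [4]. Our functional equations are of the reduced quantum Knizhnik–Zamolodchikov type, developed for density matrices of integrable models [13–15]. We apply them between two different eigenvectors, and we prove the required analyticity and growth properties. The passage to the threshold line adapts the coupling of pivotal events in Refs. [16,17] and the comparison of derivatives in Ref. [18].

Section II sets up the transfer matrix, and Sec. III computes the ratio on a cylinder. Section IV transfers the result to the Lieb lattice, and Sec. V concludes. The appendices contain the analytic bounds and a comparison with published data. Throughout, $c$ and $C$ are positive constants independent of the system size.

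## II. Transfer matrix with a seam

### A. Definition and exchange relations

We write $h=\pi/2$ and $\langle x\rangle=\sin(x/3)/\sin(\pi/3)$. Products are simplified using $\langle\pi+x\rangle=\langle\pi-x\rangle+\langle x\rangle$ and

$$\langle x+z\rangle\langle y+z\rangle-\langle x\rangle\langle y\rangle=\langle z\rangle\langle x+y+z\rangle .\tag{3}$$

Consider a cylinder of square tiles with even circumference $L$. In a row with parameter $\theta$, a tile carries the arcs west–north and south–east with weight $\langle\pi-\theta\rangle/\langle\pi+\theta\rangle$, or the arcs west–south and north–east with weight $\langle\theta\rangle/\langle\pi+\theta\rangle$. The tile corners are alternately primal and dual sites. For $\theta=h$, the arcs are the cluster boundaries of critical bond percolation. A row with $\theta=0$ is a translation by one column.

We give weight 1 to contractible loops and weight 0 to loops that wind around the cylinder. The row transfer matrices $T(\theta)$ commute and act on the space $V$ spanned by the link patterns on a half-cylinder. Number the gaps between the $L$ end points, starting from gap 0 on a fixed vertical line, the seam. Then $V=V_0\oplus V_1$, according to the parity of the gaps connected to the bottom end. Each row exchanges $V_0$ and $V_1$.

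Within $V_i$, the fully connected pattern can be reached from any pattern, including itself, and leads to any pattern. Hence $T(h)^2$ is primitive on $V_i$. Its right and left Perron–Frobenius vectors can be normalized such that $\phi_i\psi_j=\delta_{ij}$, and such that $\psi_\pm=\psi_0\pm\psi_1$ and $\phi_\pm=\phi_0\pm\phi_1$ are eigenvectors of all $T(\theta)$. The eigenvalues are $\pm\Lambda(\theta)$, with $\Lambda(0)=1$.

Now take $n$ rows with parameters $\alpha_1,\dots,\alpha_n$, from the bottom up. Cut their horizontal strands at the seam and insert an element $X$ of the Temperley–Lieb algebra, in which $e_k^2=e_k$, $e_ke_{k\pm1}e_k=e_k$, and more distant generators commute. In a product, the right factor lies to the west. Denoting the resulting operator by $O(X)$, we define

$$D_{1\dots n}(X)=\frac{\phi_+\,O(X)\,\psi_-}{g\,\Lambda(\alpha_1)\cdots\Lambda(\alpha_n)},\tag{4}$$

with a constant $g$ fixed below. We abbreviate

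$$\alpha_{ij}=\alpha_j-\alpha_i,\quad s_{ij}=\langle\alpha_{ij}\rangle,\quad m_{ij}=\langle\pi-\alpha_{ij}\rangle,\quad d_{ij}=m_{ij}m_{ji}=1-s_{ij}^2 .$$

The functional $D$ has three elementary properties.

*Reduction.* A top row on which $X$ does not act can be dropped. The same holds for a bottom row, with a factor $-1$. Moreover, $D(1)=0$.

*Rotation.* The vectors $\psi_i$ and $\phi_i$ are limits of long half-cylinders with the same boundary condition. A half-turn therefore gives $D_{1234}(X)=D_{4321}(X^r)$, where $X^r$ has the factors in reverse order and $e_1\leftrightarrow e_3$.

*Exchange.* Let $R_k(\theta)=(\langle\pi-\theta\rangle+\langle\theta\rangle e_k)/\langle\pi+\theta\rangle$, so that $R_ke_k=e_k$ and $R_k(\theta)^{-1}=R_k(-\theta)$. If the rows $i,j$ are at positions $k,k+1$, the Yang–Baxter equation moves $R_k$ around the cylinder and gives

$$D_{..ij..}\big(XR_k(\alpha_{ij})\big)=D_{..ji..}\big(R_k(\alpha_{ij})X\big).\tag{5}$$

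Equivalently,

$$D_{..ij..}(Xe_k)-D_{..ji..}(e_kX)=\frac{m_{ij}}{s_{ij}}\big[D_{..ji..}(X)-D_{..ij..}(X)\big].\tag{6}$$

By Eq. (5), $\gamma_{12}=D_{12}(e_1)/d_{12}$ is symmetric. It is in fact constant. To see this, differentiate

$$R_1(\alpha_{23})R_2(\alpha_{13})R_1(\alpha_{12})=R_2(\alpha_{12})R_1(\alpha_{13})R_2(\alpha_{23})$$

with respect to $\alpha_3$, multiply from the left by the inverse of this product, and apply $D_{123}$. At $\alpha_{ij}$, the element $R_k^{-1}R_k'$ is a fixed multiple of $(e_k-1)/d_{ij}$. Exchange and reduction thus give $\gamma_{23}-\gamma_{13}=\gamma_{13}-\gamma_{23}$, as claimed. We show below that the constant is nonzero, and choose $g$ such that

$$D_{12}(e_1)=d_{12}.\tag{7}$$

### B. Influence of a bond and of a site

For a function $f$ of critical bond percolation, define

$$I_b(f)=E[f\,|\,e\text{ open}]-E[f\,|\,e\text{ closed}],\qquad I_s(f)=E[f]-E[f\,|\,\text{origin isolated}],\tag{8}$$

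where $I_b$ is averaged over the four bonds $e$ at the origin.

On a cylinder of $N$ rows, let $\mathcal A$ and $\mathcal A^*$ be the events that a primal or a dual path, respectively, joins the two ends. With the ends wired accordingly, each event means that no loop winds around the cylinder. Both have the same probability, proportional to $\Lambda(h)^N$ for large $N$. The Russo–Seymour–Welsh (RSW) estimates [19] give $c/L\le-\ln\Lambda(h)\le C/L$. We consider the increasing function

$$\Phi=(1_{\mathcal A}-1_{\mathcal A^*})/\Pr(\mathcal A)$$

for $N\to\infty$, with the origin at mid-height.

Choose $(\alpha_1,\dots,\alpha_4)=(0,h,0,h)$. Rows 1 and 3 only translate, so the lattice is the critical square lattice. Take as the origin the corner on the seam between rows 2 and 3. Then $V_0$ describes $\mathcal A$, $V_1$ describes $\mathcal A^*$, and $gD(X)$ is the mean of $\Phi$ in the presence of $X$.

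Together with $X$, the four tiles around the origin form the diagram $R_2R_1R_3XR_2$, with $R_k=(1+e_k)/2$. The choice $X=e_1$ opens one bond. The choice $X=(2-e_1)(2-e_3)e_2$ turns the diagram into $e_2$, which isolates the origin. Since $d_{12}=2/3$,

$$I_b(\Phi)=\tfrac43g,\qquad I_s(\Phi)=-g\,D\big((2-e_1)(2-e_3)e_2\big).\tag{9}$$

The edge-isoperimetric inequality for the hypercube [20] states that $\sum_e\Pr(e\text{ pivotal for }\mathcal A)\ge2\Pr(\mathcal A)\log_2[1/\Pr(\mathcal A)]$. There are $NL$ bonds, and those far from the ends are all equivalent. Dividing by $NL\Pr(\mathcal A)$ and letting $N\to\infty$, we find

$$g\ge cL^{-2}.\tag{10}$$

### C. Bounds for complex parameters

Appendix A proves three bounds. In them, all rows not mentioned have parameter $0$ or $h$, and $X$ is a product of generators. If one row has parameter $\theta$ with $0\le\operatorname{Re}\theta\le\pi$, then

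$$|\phi_+O(X)\psi_-|\le Ce^{|\operatorname{Im}\theta|/3}.\tag{11}$$

If rows $k$ and $k+1$ have parameters $\theta$ and $\theta+\pi$ with $|\operatorname{Re}\theta|\le h$, then

$$\begin{aligned}|\phi_+O((1-e_k)X)\psi_-|&\le Ce^{2|\operatorname{Im}\theta|/3}\,|\tan(\theta/2)|^L,\\ |\Lambda(\theta)\Lambda(\theta+\pi)-1|&\le3\,|\tan(\theta/2)|^L.\end{aligned}\tag{12}$$

Finally, with $\tau=0.9\ln L$ and $L$ large,

$$|\Lambda(\theta)|\ge\tfrac12\qquad\text{for }0\le\operatorname{Re}\theta\le\pi,\quad|\operatorname{Im}\theta|\le\tau.\tag{13}$$

## III. Square lattice on a cylinder

### A. Three and four rows

The relations in this subsection are exact for every $L$. We derive them for generic parameters and extend them by continuity.

Let $P=D(e_1e_2)$ and $Q=D(e_2e_1)$. Equation (6), with $(X,k)=(e_1e_2,1)$, $(e_1e_2,2)$, $(e_1,2)$ and $(e_2,1)$, gives

$$\begin{aligned}m_{12}P_{123}-m_{21}P_{213}&=-s_{12}d_{12},\\ m_{23}P_{132}-m_{32}P_{123}&=s_{23}d_{23},\\ P_{123}-Q_{132}&=-m_{23}\langle\alpha_{12}+\alpha_{13}\rangle,\\ Q_{123}-P_{213}&=m_{12}\langle\alpha_{13}+\alpha_{23}\rangle.\end{aligned}\tag{14}$$

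A solution of the homogeneous system obeys $P_{123}=P_{312}=P_{123}\,m_{13}m_{32}/(m_{31}m_{23})$ and hence vanishes. The solution of Eq. (14) is thus unique, and Eq. (3) shows that it is

$$P_{123}=-m_{21}s_{13}m_{23},\qquad Q_{123}=m_{12}s_{13}m_{32}.\tag{15}$$

For four rows, let $F=D(e_1e_3)$, $G=D(e_1e_3e_2)$, $G'=D(e_2e_1e_3)$ and $U=\alpha_{13}+\alpha_{24}$. By Eq. (6) with $k=1,3$, both $F_{1234}$ and

$$y=\frac{G_{1234}-F_{1234}}{m_{21}m_{43}}$$

are symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$. Rotation also gives $F_{1234}=F_{3412}$. For $(X,k)=(e_1e_3,2)$ we obtain

$$G_{1234}-G'_{1324}=\frac{m_{23}}{s_{23}}(F_{1324}-F_{1234}).\tag{16}$$

Eliminating $D_{2134}(e_1e_2e_3)$ between the cases $(e_1e_2,3)$ and $(e_2e_3,1)$ yields

$$\begin{aligned}G'_{1234}-G_{2143}&=\frac{m_{34}}{s_{34}}(P_{214}-P_{213})+\frac{m_{12}}{s_{12}}(P_{234}-P_{134})\\&=m_{12}m_{34}\big(\langle\pi+U\rangle-\langle\pi-U\rangle\big)=m_{12}m_{34}\langle U\rangle.\end{aligned}\tag{17}$$

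We subtract from Eq. (16) the same equation for the order 2143. Using $G'_{2413}=G_{3142}$, and Eq. (17) for the order 1324, we get

$$G_{1234}-G_{2143}=\langle\alpha_{12}+\alpha_{34}\rangle\left[\frac{F_{1324}-F_{1234}}{s_{14}s_{23}}+m_{13}m_{24}\right].$$

The left side equals $y(m_{21}m_{43}-m_{12}m_{34})=y\langle\alpha_{12}+\alpha_{34}\rangle$. Therefore

$$y=\frac{F_{1324}-F_{1234}}{s_{14}s_{23}}+m_{13}m_{24}.\tag{18}$$

It remains to determine $F$.

### B. Difference equations

Let $\Gamma$ be the broken line from $-i\tau$ through $-\pi/4$ to $i\tau$. Take $\alpha_3=\theta\in\Gamma$, $\alpha_{3'}=\theta+\pi$ and $\alpha_1,\alpha_2,\alpha_4\in\{0,h\}$. We write $\simeq$ for equality up to $O(L^Ce^{-cL^{0.1}})$, uniformly on $\Gamma$.

On this line $|\tan(\theta/2)|\le1-ce^{-\tau}$. Equations (10) and (12) thus give $D(X)\simeq D(e_kX)$ whenever the rows $3,3'$ are at positions $k,k+1$. Since $\Gamma$ avoids the multiples of $h$, all coefficients below are bounded by powers of $L$.

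Put $v=\alpha_{43}$. Expanding the product shows that $e_3R_4(v+\pi)R_3(v)=e_3e_4$. For any $Y$ built from $e_1$ and $e_2$, we then have

$$\begin{aligned}D_{1233'4}(Ye_4)&\simeq D_{1233'4}\big(R_4(v+\pi)R_3(v)Ye_4\big)\\&=D_{12433'}\big(e_4YR_3(v)\big)\\&\simeq D_{1243}\big(YR_3(v)\big)=D_{1234}\big(R_3(v)Y\big).\end{aligned}\tag{19}$$

The first step holds because both arguments agree after left multiplication by $e_3$. The second uses Eq. (5) twice, and the third removes $e_4$ and then the top row.

We choose $Y=\mathcal R^{-1}e_2\mathcal R$ with $\mathcal R=R_1(\alpha_{13})R_2(\alpha_{23})$. Explicitly,

$$d_{13}d_{23}Y=-s_{13}^2d_{23}\,e_1-s_{13}m_{12}m_{32}\,e_1e_2+s_{13}m_{21}m_{23}\,e_2e_1+d_{12}\,e_2.$$

Conjugation by $\mathcal R$ moves row 3 to the bottom, where it can be dropped. The left side of Eq. (19) is therefore $-F_{123'4}$, and $D_{1234}(Y)=-d_{12}$. Define

$$\tilde F_{1234}=\frac{D_{1234}\big((e_1-1)(e_3-1)\big)}{d_{12}d_{34}}=\frac{F_{1234}-d_{12}-d_{34}}{d_{12}d_{34}}.$$

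With $d_{3'4}=m_{43}s_{34}$, Eq. (19) becomes

$$\tilde F_{123'4}\simeq\frac{d_{12}-d_{34}+D_{1234}(e_3Y)}{d_{12}d_{34}}.\tag{20}$$

To evaluate the last term, we use $D_{1234}(e_3e_2)=-Q_{234}$ and $D_{1234}(e_3e_2e_1)=G_{2134}-m_{12}m_{43}\langle\pi-U\rangle$. The latter is Eq. (6) for $(e_3e_2,1)$. Since $s_{13}\langle\pi-U\rangle+s_{24}=m_{13}\langle U\rangle$, we obtain

$$d_{13}d_{23}\,D_{1234}(e_3Y)=(d_{13}d_{23}-d_{12})F_{1234}-d_{12}m_{43}\big(s_{13}s_{23}\,y+m_{13}m_{23}\langle U\rangle\big).\tag{21}$$

Equations (18), (20) and (21) form a closed system for the two functions

$$a(\theta)=\tilde F(0,h,\theta,h),\qquad b(\theta)=\tilde F(h,h,\theta,0).$$

Write $s=\langle\theta\rangle$, $m=\langle\pi-\theta\rangle$, $\bar m=\langle\pi+\theta\rangle$, and let $S,M,\bar M$ be the same functions at $\theta-h$. They are related by

$$2m=\sqrt3M-s,\quad2\bar m=\sqrt3M+s,\quad2S=\sqrt3s-M,\quad2\bar M=\sqrt3s+M,\quad s^2+M^2=\tfrac43.$$

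Equation (18) gives $y=\sqrt3\,(m\bar m\,b-\frac23M\bar M\,a)/S-y_0$, with $y_0=\bar m$ for the order $(0,h,\theta,h)$ and $y_0=M/\sqrt3$ for $(h,h,\theta,0)$. We insert this into Eqs. (20) and (21) and set $\omega=b-a$. The first order, and the difference of the two orders, yield

$$a(\theta+\pi)\simeq-\frac{sS^2}{\bar m\bar M^2}\,a(\theta)-\frac{\sqrt3\,s}{M\bar M^2}\,\omega(\theta)-\frac{s}{mM^2\bar M^2},\tag{22}$$

$$\omega(\theta+\pi)\simeq\omega(\theta)+\rho(\theta),\qquad\rho=\frac{2}{\sqrt3\,mM}.\tag{23}$$

### C. Solution for large circumference

The even function

$$\Omega(\theta)=-\frac{\sqrt3}{\pi}\,\theta\cot\theta-\frac{2\sin(\theta/3)}{\sin\theta}$$

is analytic for $|\operatorname{Re}\theta|<2\pi$ and satisfies $\Omega(\theta+\pi)-\Omega(\theta)=\sqrt3\cot[(\pi-\theta)/3]$. Hence

$$\omega_*(\theta)=\Omega(\theta)-\Omega(\theta-h)+\Omega(0)-\Omega(h)$$

solves Eq. (23) exactly. It vanishes at $h$, as does $\omega$ by the symmetries of $F$. From $\Omega(0)=-\sqrt3/\pi-2/3$ and $\Omega(h)=-1$,

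$$\omega_*(0)=-\tfrac23\zeta,\qquad\zeta=\frac{3\sqrt3}{\pi}-1.$$

We now show that this is the relevant solution. Consider the region bounded by $\Gamma$, $\Gamma+\pi$ and the two horizontal segments at $\operatorname{Im}\theta=\pm\tau$. By Eqs. (12) and (13), $\Lambda$ has no zeros there, so $a$ and $b$ are analytic. On the horizontal segments, $|m\bar m|$ and $|M\bar M|$ are of order $e^{2\tau/3}$. Equations (10), (11) and (13) then give

$$|a|,\ |b|\le CL^2e^{-\tau/3},$$

while $\omega_*=O(\tau)$.

Integrate $(\omega-\omega_*)/(\sin\theta\cos\theta)$ around the region. The only pole is at $\theta=0$. The contributions of $\Gamma$ and $\Gamma+\pi$ cancel up to the error in Eq. (23), and the horizontal segments contribute $O(L^2e^{-7\tau/3})$. Thus

$$\omega(0)=\omega_*(0)+O(L^{-0.1}).\tag{24}$$

Next, let $u=2\sqrt3\,sS^2a$. Since $\sin\theta=\frac{3\sqrt3}{2}sm\bar m$, Eq. (22) reads

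$$u(\theta+\pi)+u(\theta)\simeq-(2\rho\omega+\rho^2)\sin\theta .$$

Together with Eq. (23), this shows that

$$H=u-(2\omega\omega_*-\omega_*^2)\sin\theta$$

obeys $H(\theta+\pi)\simeq-H(\theta)$. It vanishes at $0$ and $h$, and it is $O(\tau L^2e^{2\tau/3})$ on the horizontal segments. Integrating $H/(\sin^2\theta\cos\theta)$ around the same region gives $H'(0)=O(L^{-0.1}\ln L)$. Since $u'(0)=4a(0)/9$, we find with this accuracy

$$a(0)=\zeta^2,\qquad b(0)=\zeta^2-\tfrac23\zeta.\tag{25}$$

We can now evaluate Eq. (9). At $(0,h,0,h)$ we have $D(e_2)=-2/3$, and $D(e_1e_2)=D(e_3e_2)=0$ by Eq. (15). Furthermore, $F_{1234}=\frac43+\frac49a(0)$ and $F_{1324}=2+b(0)$, so that Eq. (18) gives

$$G_{1234}=5F_{1234}-4F_{1324}+\tfrac43=\tfrac{20}{9}a(0)-4b(0).$$

As $I_s(\Phi)=g(8/3-G_{1234})$, we arrive at

$$\frac{I_s(\Phi)}{2I_b(\Phi)}=1-\zeta+\tfrac23\zeta^2+O(L^{-0.1}\ln L).\tag{26}$$

The constant on the right is $\kappa$ from Eq. (2).

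## IV. Lieb lattice

### A. Independence of the geometry

We first show that the ratio in Eq. (26) is insensitive to the distant surroundings. Let $\mathcal B_r$ be the box $[-r,r]^2$. A bond configuration in $\mathcal B_r$ partitions the boundary sites into connected blocks. Let $\mathcal C_r$ be the convex cone of functions of this partition that do not decrease when blocks merge.

The oscillation $\operatorname{osc}f=\max f-\min f$ is additive on $\mathcal C_r$, and $0\le I_s(f)\le CI_b(f)$ there. Averaging over the bonds outside a smaller box $\mathcal B_{r'}$ gives a function $f_{r'}\in\mathcal C_{r'}$ with the same influences and no larger oscillation.

We claim that for every $K$ there is an $\eta'>0$ such that, for $\ell$ a large power of 8,

$$f\in\mathcal C_\ell,\quad0<\operatorname{osc}f\le\ell^KI_b(f)\quad\Longrightarrow\quad\frac{I_s(f)}{2I_b(f)}=\kappa+O(\ell^{-\eta'}).\tag{27}$$

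The proof uses three known facts about critical bond percolation, valid for large $r$. The first two are from Sec. 3 of Ref. [21], and the third is Kesten's arm separation [22].

1. Explore all interfaces that start on $\partial\mathcal B_{8r}$ until they return or reach $\partial\mathcal B_{4r}$. If some reach it, the unexplored region around $\mathcal B_{4r}$ is a *flower domain*, bounded by alternating primal and dual arcs called petals. For each $\sigma>0$ there is a $\delta>0$ such that the probability of finding two petal ends within distance $\delta r$ is below $\sigma$.
2. With probability at least $c$, the annulus $\mathcal B_{2r}\setminus\mathcal B_r$ yields a *double flower*. This consists of an inner and an outer flower domain, each with four petals whose ends are separated on the scale $r$, with corresponding petals connected. It can be explored without revealing any bond in either domain.
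3. The probability $\pi_4(r)$ of four alternating arms from a bond to distance $r$ changes by at most a constant factor if the arms must land in prescribed, well-separated places.

Let $\chi_r\in\mathcal C_r$ be the probability, given the bonds in $\mathcal B_r$, that a double flower exists and its two inner primal petals are connected within the inner domain. By facts 2 and 3 and RSW, $I_b(\chi_r)\ge c\pi_4(r)$.

Suppose that $f\in\mathcal C_{8r}$ satisfies

$$\operatorname{osc}f_r\ge2\sigma\operatorname{osc}f.\tag{28}$$

After the exploration in fact 1, $f$ is a monotone function of the noncrossing partition of the primal petals. Let $\Delta\le\operatorname{osc}f$ be its remaining oscillation, with $\Delta=0$ if there is no flower domain. The mean of $\Delta$ is at least $\operatorname{osc}f_r$. By Eq. (28), the $\delta$-separated domains contribute at least $\sigma\operatorname{osc}f$ to this mean.

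Such a domain has at most $C/\delta$ petals. Along a maximal chain of noncrossing partitions, some merger of two blocks therefore raises $f$ by at least $c\delta\Delta$. This merger splits one dual block in two. We require that all primal blocks before the merger, and all dual blocks after it, be connected. We also require that the two merging primal blocks and the two new dual blocks be attached to the four outer petals of a double flower.

These connections can be routed through a bounded number of disjoint tubes of width proportional to $r$. By RSW, they have probability at least $c(\sigma)$, uniformly in the two explorations. When they occur, the merger takes place exactly if the inner primal petals are connected. The connections involve no bond of the inner domain, and all other configurations outside $\mathcal B_r$ contribute an element of $\mathcal C_r$ to $f_r$. Hence $f_r-c(\sigma)(\operatorname{osc}f)\chi_r\in\mathcal C_r$.

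A bond at the origin can affect $f$ only if it has four arms, so $I_b(f)\le C\pi_4(r)\operatorname{osc}f$. Thus Eq. (28) implies

$$f_r-c_1\frac{I_b(f)}{I_b(\chi_r)}\,\chi_r\in\mathcal C_r\tag{29}$$

for some $c_1=c_1(\sigma)\in(0,1)$.

Now take two functions that satisfy the hypothesis of Eq. (27), normalized to $I_b=1$. Reduce the box by a factor 8 in each of $J=\lfloor\frac12\log_8\ell\rfloor$ steps. Whenever both functions satisfy Eq. (28), subtract from both the term in Eq. (29). They keep a common value $w$ of $I_b$, and the difference of their $I_s$ never changes.

If at least $J/3$ subtractions occur, the final value obeys $w\le(1-c_1)^{J/3}$. Otherwise, one function violates Eq. (28) at least $J/3$ times, and $w\le\ell^K(2\sigma)^{J/3}$. For small enough $\sigma$, both bounds are negative powers of $\ell$. The two original values of $I_s$ differ by at most $Cw$.

It remains to find one admissible function with known ratio. We take $\Phi$ on a cylinder with $L=10\ell$, averaged outside $\mathcal B_\ell$. An open circuit in $\mathcal B_{2\ell}\setminus\mathcal B_\ell$ can replace any passage through $\mathcal B_\ell$. The Harris inequality and RSW thus give $\Pr(\mathcal A\,|\,\mathcal B_\ell\text{ open})\le C\Pr(\mathcal A)$, and likewise for the dual event. The oscillation is therefore bounded. By Eq. (10), the hypothesis of Eq. (27) holds for all $K\ge3$, and Eq. (26) completes the proof of the claim.

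### B. Percolation threshold

In the Lieb model, call a bond of the square lattice open if its $A$ site and both adjacent $B$ sites are occupied. Let $W(p_A,p_B)$ be the probability that an open circuit winds around an $n\times n$ torus.

This bond process is positively associated, has dependence of finite range, and has the symmetries of the square lattice. If it percolates, the usual block argument bounds the probability of crossing a rectangle in the short direction from below, on all large scales. For any symmetric, positively associated process, such a bound implies one for the long direction [23]. If it does not percolate, the same holds for the dual process. Gluing rectangles gives a constant $c_0>0$ such that, for large $n$, $W>1-c_0$ implies percolation and $W<c_0$ implies its absence.

For $p_B=1$, the correlation length is bounded by a power of $|p_A-1/2|^{-1}$ [22]. We can thus take $n$ to be a fixed power of $1/\epsilon$, rounded up, such that for small $\epsilon$

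$$W(\tfrac12+\epsilon^2,1)>1-\tfrac{c_0}{2},\qquad W(\tfrac12-\epsilon^2,1)<\tfrac{c_0}{2}.\tag{30}$$

Let $\ell$ be a power of 8 of order $\epsilon^{-1/4}$, and let $|p_A-1/2|\le\epsilon$ and $1-p_B\le\epsilon$. We modify the model by setting $(p_A,p_B)=(1/2,1)$ in $\mathcal B_\ell$. This changes the probability of every configuration of open bonds by a factor $1+O(\epsilon\ell^2)$. Indeed, each bond weight changes by a factor $1+O(\epsilon)$, and each vacancy has weight $O(\epsilon)$ relative to an occupied site whose bonds are closed.

Let $f\in\mathcal C_\ell$ be the winding probability in the modified model, given the bonds in $\mathcal B_\ell$. By Russo's formula, $p_A\partial_{p_A}W$ and $p_B\partial_{p_B}W$ are sums of probabilities that the winding is destroyed by closing a bond or by isolating a site, respectively. Translation invariance then gives

$$\partial_{p_A}W=2n^2I_b(f)\,[1+O(\sqrt\epsilon)],\qquad\partial_{p_B}W=n^2I_s(f)\,[1+O(\sqrt\epsilon)].$$

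The Poincaré inequality for product measures implies $W(1-W)\le\partial_{p_A}W+\partial_{p_B}W\le Cn^2I_b(f)$. Since $\operatorname{osc}f\le1$, Eq. (27) applies with a fixed $K$ whenever $c_0/2\le W\le1-c_0/2$. In this range,

$$\frac{\partial_{p_B}W}{\partial_{p_A}W}=\kappa+O(\epsilon^{2\eta})\tag{31}$$

for some $\eta\in(0,1/4)$.

Now follow the two segments

$$p_A=\tfrac12\pm\epsilon^2+(\kappa\pm\epsilon^\eta)\,t,\qquad p_B=1-t,\qquad0\le t\le\epsilon.$$

For the upper sign, Eq. (31) gives $dW/dt>0$ whenever $W$ lies in the above range. By Eq. (30), $W$ then never falls below $1-c_0/2$, so the end point percolates. For the lower sign, $W$ never exceeds $c_0/2$, so the end point does not percolate. This proves Eq. (1).

### C. Absence of a polynomial threshold condition

The number $\kappa$ is transcendental, since otherwise $1/\pi$ would solve a quadratic equation with algebraic coefficients.

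Suppose that a nonzero polynomial with algebraic coefficients vanishes on the threshold line, or merely on a sequence of its points with $p_B<1$ and $p_B\to1$. Expand the polynomial around $(1/2,1)$, and let $q$ be its lowest nonzero homogeneous part, of degree $k$. Inserting Eq. (1), dividing by $\epsilon^k$ and letting $\epsilon\to0$ gives $q(\kappa,-1)=0$. Then $\kappa$ would be algebraic, which is a contradiction.

## V. Conclusions

We obtained the exact tangent to the threshold line of the Lieb lattice at the bond percolation point. Equivalently, a small density $\epsilon$ of vacancies raises the bond threshold of the square lattice by $\kappa\epsilon$ to leading order. The transcendence of $\kappa$ answers part of the question raised in Ref. [10]: the line obeys no polynomial condition with algebraic coefficients. In particular, no critical polynomial of a finite basis describes it exactly.

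The derivation does not give the full line in closed form, nor does it decide whether an individual threshold, such as that of site percolation on the square lattice, is transcendental. It also does not address the critical exponents, or sublattice-selective percolation on the square lattice itself, whose threshold line has no known solvable point.

## Appendix A: Proof of the bounds for complex parameters

We use the arrow representation of Ref. [24]. Orient the loops, assign $e^{i\vartheta/6}$ to a turn by the angle $\vartheta$, and assign $\pm i$ to an eastward or westward crossing of the seam. Contractible loops then have weight 1 and winding loops have weight 0. This defines a linear map $\iota:V\to(\mathbb C^2)^{\otimes L}$ with $\iota O=\hat O\iota$, where $\hat O$ is the corresponding six-vertex operator.

Up to conjugation of the horizontal arrow by $\operatorname{diag}(e^{i(\theta-h)/6},e^{-i(\theta-h)/6})$, a tile is

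$$\mathcal L(\theta)=\frac1{\bar m}\begin{pmatrix}\operatorname{diag}(m,s)&\sigma^-\\ \sigma^+&\operatorname{diag}(s,m)\end{pmatrix}.$$

Here $s,m,\bar m$ are as in Sec. III B, and the entries act on the vertical arrow. Let $\mathcal M$ be the product over a row, so that $\hat T=i\mathcal M_{++}-i\mathcal M_{--}$. Transposing the entries of $\mathcal L(\theta)$ gives $\mathcal L(\pi-\theta)$ with the horizontal arrows reversed. In particular, $\hat T(h)$ is Hermitian.

*Reduction to operator norms.* Choose polynomials $\Pi_\pm$ in $T(h)$ that are the spectral projectors for $\pm\Lambda(h)$ in both representations. They are orthogonal projectors in the arrow representation. The grading of $V$ gives $\phi_-O\psi_+=\pm\phi_+O\psi_-$, and hence

$$\Pi_+O\,\Pi_-O\,\psi_+=\pm\tfrac14(\phi_+O\psi_-)^2\,\psi_+.$$

Moreover, $\iota\psi_+\ne0$, since closing $\psi_+$ with a wired boundary gives a positive number in either representation. It follows that $|\phi_+O\psi_-|\le2\|\hat O\|$.

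*One row.* The $4\times4$ matrix $\mathcal L$ has orthogonal eigenvectors, with eigenvalues $m/\bar m$ (twice) and $(s\pm1)/\bar m$. These have modulus 1 for $\operatorname{Re}\theta=0$. There, $\mathcal M$ is unitary and its entries have norm at most 1. By transposition, the entries obey the same bound for $\operatorname{Re}\theta=\pi$. For fixed $L$ they are analytic and bounded between these lines, so the Phragmén–Lindelöf principle extends the bound to the strip. Undoing the conjugation costs a factor $e^{|\operatorname{Im}\theta|/3}$, which proves Eq. (11).

*Two rows.* We use fusion [25], and multiply a tile $\mathcal L(\theta)$ by a tile $\mathcal L(\theta+\pi)$ above it. The covector $(+-)+(-+)$ on the two horizontal arrows represents a cap on the east side, and it is invariant with factor 1. Its kernel is the range of $1-e_k$ and has the basis $(++)$, $0=(+-)-(-+)$, $(--)$, which we declare orthonormal.

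On this kernel, the product is $s/(m\bar m)$ times a block matrix. The latter equals $-m$ on $(++,\uparrow)$ and $(--,\downarrow)$, and

$$\begin{pmatrix}\bar m&\mp1\\ \pm1&-s\end{pmatrix}$$

on the pairs $\{(++,\downarrow),(0,\uparrow)\}$ and $\{(--,\uparrow),(0,\downarrow)\}$, respectively. For $\operatorname{Re}\theta=-h$ we have $s=-\bar m^*$ and $|\bar m|^2+1=|m|^2$, so the product is unitary. Transposition of the vertical arrow interchanges $\bar m$ and $-m$ in this block form, which gives a unitary matrix for $\operatorname{Re}\theta=h$.

The entries of the $3\times3$ product over $L$ columns thus have norm at most 1 on both lines, where $|\tan(\theta/2)|=1$. They also vanish to order $L$ at $\theta=0$. Applying the Phragmén–Lindelöf principle after division by $\tan^L(\theta/2)$ gives the first bound in Eq. (12). The second follows because the cap contributes exactly 1 to $\hat T(\theta+\pi)\hat T(\theta)$.

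*The eigenvalue.* A left–right reflection gives $\Lambda(\pi-\theta)=\Lambda(\theta)$, and $\Lambda$ is real on the real axis. By Eq. (12), on both edges of the strip $0\le\operatorname{Re}\theta\le\pi$,

$$|\Lambda|^2=1+O\big(\tanh^L(|\operatorname{Im}\theta|/2)\big).$$

Since $\Lambda$ is bounded in the strip and rational in $e^{i\theta/3}$, the Poisson–Jensen formula applies. It expresses $\ln|\Lambda(\theta)|$ as the harmonic average of the boundary values, minus a sum of Green's functions over the zeros.

Evaluate this formula at $h$. The positive part is at most $C\int_0^\infty\tanh^L(t/2)e^{-t}dt\le C/L$. Since $\ln\Lambda(h)\ge-C/L$, the negative terms also sum to $O(1/L)$.

There is then no zero with $|\operatorname{Im}\theta|\le\tau+1$. Within distance $\pi/4$ of the edges, a zero is excluded by Eq. (12). Elsewhere, it would contribute at least $ce^{-\tau}\gg1/L$.

Finally, evaluate the formula at a point with $|\operatorname{Im}\theta|\le\tau$. The boundary up to height $\tau+1$ contributes $o(1)$. For the remaining boundary points and zeros, the Poisson kernel and the Green's function of the strip are at most $Ce^\tau$ times their values seen from $h$. Hence $\ln|\Lambda(\theta)|\ge-o(1)-Ce^\tau/L$, which proves Eq. (13).

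## Appendix B: Comparison with published estimates

By Eq. (1), the quantity $k(\epsilon)=[2-1/p_{A,c}(1-\epsilon)]/(4\epsilon)$ tends to $\kappa$. The thresholds in Table II of Ref. [10] give the following values.

| $\epsilon$ | $p_{A,c}$ from Ref. [10] | $k(\epsilon)$ |
|---|---|---|
| 0.15 | 0.6157944(18) | 0.626802(8) |
| 0.10 | 0.5718775(14) | 0.628434(11) |
| 0.05 | 0.5336113(21) | 0.629884(37) |

The parabola through these points has intercept $0.63115(12)$, where the error is statistical only. This agrees with Eq. (2).

Let $p_c^{\rm sq}\approx0.592746$ be the site threshold of the square lattice. The formula of Ref. [8], $\ln p_A/\ln\frac12+\ln p_B/\ln p_c^{\rm sq}=1$, has slope $0.6627$ at the bond percolation point. The formula of Ref. [9], $p_A(p_B+1-2p_c^{\rm sq})=1-p_c^{\rm sq}$, has slope $0.6139$. Both thus fail already at first order.

## References

[1] H. Kesten, Commun. Math. Phys. **74**, 41 (1980).

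[2] M. F. Sykes and J. W. Essam, J. Math. Phys. **5**, 1117 (1964).

[3] R. M. Ziff and C. R. Scullard, J. Phys. A **39**, 15083 (2006).

[4] J. L. Jacobsen, J. Phys. A **48**, 454003 (2015).

[5] F. Scholl and K. Binder, Z. Phys. B **39**, 239 (1980).

[6] J. M. Hammersley, Math. Proc. Cambridge Philos. Soc. **88**, 167 (1980).

[7] L. Chayes and R. H. Schonmann, Ann. Appl. Probab. **10**, 1182 (2000).

[8] M. Yanuka and R. Englman, J. Phys. A **23**, L339 (1990).

[9] Y. Y. Tarasevich and S. C. van der Marck, Int. J. Mod. Phys. C **10**, 1193 (1999).

[10] J. Wattendorff and S. Wessel, *Sublattice-selective percolation on bipartite planar lattices*, arXiv:2401.12821.

[11] H. Hu, H. W. J. Blöte, R. M. Ziff, and Y. Deng, *Short-range correlations in percolation at criticality*, arXiv:1406.0130.

[12] M. Akyazi-Zavadski, N. Berestycki, and S. Chhita, *On Romik's rationality conjectures for critical percolation*, arXiv:2611.26570.

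[13] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, and Y. Takeyama, Commun. Math. Phys. **261**, 245 (2006).

[14] B. Aufgebauer and A. Klümper, J. Phys. A **45**, 345203 (2012).

[15] H. Frahm and D. Westerfeld, *Density matrices in integrable face models*, arXiv:2104.06269.

[16] V. Beffara, *Is critical 2D percolation universal?*, arXiv:0708.3908.

[17] C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[18] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[19] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[20] L. H. Harper, J. Soc. Ind. Appl. Math. **12**, 131 (1964).

[21] H. Duminil-Copin and I. Manolescu, *Planar random-cluster model: scaling relations*, Forum Math. Pi **10**, e23 (2022).

[22] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[23] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, Duke Math. J. **172**, 809 (2023).

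[24] R. J. Baxter, S. B. Kelland, and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[25] P. P. Kulish, N. Y. Reshetikhin, and E. K. Sklyanin, Lett. Math. Phys. **5**, 393 (1981).
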